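\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{subsection}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\e}{\epsilon}
\newcommand{\s}{\sigma}
\newcommand{\tphi}{\tilde\phi}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\title[Isomorphism numbers and level torsion]{A short proof of Vasiu's conjecture on isomorphism numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the isomorphism number of an $F$-crystal equals its level torsion. The argument covers both inequalities, and it is the same in equal characteristic (Nie's theorem) and in mixed characteristic (Xiao's theorem).
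\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Fix an algebraically closed field $\kk$ of characteristic $p>0$. A $p$-divisible group $D$ over $\kk$ can be recovered from $D[p^n]$ once $n$ is large, and the least such $n$ is its \emph{isomorphism number}. This notion extends to $F$-crystals. Vasiu \cite{Va} bounded the isomorphism number from above by an invariant of semilinear algebra, the \emph{level torsion}. He proved that the two agree for direct sums of isoclinic $F$-crystals, and expected them to agree in general. Lau, Nicole and Vasiu \cite{LNV} proved this for $p$-divisible groups, building on work of Gabber and Vasiu \cite{GV}, and Xiao \cite{X} extended their method to all $F$-crystals. Nie \cite{N} found a different proof for ``$F$-crystals'', where power series take the place of Witt vectors.

The aim of this note is to give a simpler proof, which treats the two settings together.

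\subsection{}\label{def}
Let $(R,\e,\s)$ be one of the following:
\begin{itemize}
\item $R=\kk[[\e]]$, where $\s$ fixes $\e$ and raises coefficients to the $q$-th power, for some power $q$ of $p$;
\item $R=W(\kk)$, where $\s$ is the Frobenius and $\e=q=p$.
\end{itemize}
Let $M$ be a free $R$-module of rank $r\ge1$, and let $\phi$ be a $\s$-linear bijection of $V=M[1/\e]$. When $\phi(M)\subset M$, the pair $(M,\phi)$ is called an \emph{``$F$-crystal''} in the first case and an \emph{$F$-crystal} in the second. Put $H=\End(M)$, $K=K_0=GL(M)$, and $K_n=1+\e^nH$ for $n\ge1$. For $x\in\End(V)$ put
\[
\tphi(x)=\phi x\phi^{-1},\qquad \delta(x)=\tphi(x)-x.
\]
The map $\delta$ is additive and continuous and commutes with $\e$, but it is not $R$-linear.

The \emph{isomorphism number} $n_M$ is the least $n\ge0$ such that $(M,h\phi)\cong(M,\phi)$ for all $h\in K_n$. This condition says that
\[
K_n\subset\{g^{-1}\tphi(g);\ g\in K\}.
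\]

Let $V=\bigoplus_\lambda V^\lambda$ be the slope decomposition. Let $V_+$, $V_0$ and $V_-$ be the sums of the spaces $\Hom(V^\lambda,V^\mu)$ over $\lambda<\mu$, $\lambda=\mu$ and $\lambda>\mu$ respectively. Thus each $x\in\End(V)$ decomposes uniquely as $x=x_++x_0+x_-$. The \emph{level module} is $O=O_+\oplus O_0\oplus O_-\subset H$, where
\begin{align*}
O_\pm&=\{x\in V_\pm;\ \tphi^{\pm i}(x)\in H\text{ for all }i\ge0\},\\
O_0&=\{x\in V_0;\ \tphi^{i}(x)\in H\text{ for all }i\in\ZZ\}.
\end{align*}
The \emph{level torsion} $\ell_M$ is the least $n\ge0$ with $\e^nH\subset O$, with one exception: if $O=H$ and $O_+\oplus O_-$ is not topologically nilpotent, then $\ell_M=1$.

\subsection{}
We prove the following theorem.

\begin{theorem}\label{main}
Every pair $(M,\phi)$ as in \S\ref{def}, and in particular every ``$F$-crystal'' and every $F$-crystal, satisfies $n_M=\ell_M$.
\end{theorem}

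\begin{rem}
This contains Theorems 1.3.1 and 1.3.2 of \cite{N}. That paper proves $n_M\ge\ell_M$, and for $n_M\le\ell_M$ it refers to an adaptation of \cite{Va}. Here both are proved. A reader who wants only the first inequality can skip \S\ref{converse} and \S\ref{easy}.
\end{rem}

We keep Nie's division of the problem into two steps. The next two lemmas are two-sided forms of \cite[Lemmas 1.3.4 and 1.3.5]{N}.

\begin{lemma}\label{first}
Let $n\ge1$. Then $K_n\subset\{g^{-1}\tphi(g);\ g\in K\}$ if and only if $\e^nH\subset\delta(H)$.
\end{lemma}

\begin{lemma}\label{second}
The level module $O$ is the largest $R$-submodule of $H$ contained in $\delta(H)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
For $n\ge1$ the two lemmas give
\[
n_M\le n\iff\e^nH\subset\delta(H)\iff\e^nH\subset O\iff\ell_M\le n.
\]
By Lemma \ref{zero} below, $n_M=0$ if and only if $\ell_M=0$.
\end{proof}

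The main simplification is in Lemma \ref{second}. At this step \cite[\S4]{N} carries out an inductive elimination in a system of Artin--Schreier equations, while \cite{X}, following \cite[\S8]{LNV}, uses auxiliary homomorphism numbers and their invariance under extension of $\kk$. We use instead the product rule
\[
\delta(ay)=\s(a)\delta(y)+(\s(a)-a)y\qquad(a\in R).
\]
It shows that an element of a submodule of $H\cap\delta(H)$ can be divided by $\delta$ inside $H$ any number of times, and the lemma then follows by looking at slopes. I have not found this argument in the literature.

Lemma \ref{first} is proved by one dimension count. Its two ideas are due to Gabber and Vasiu \cite[\S2.1 and Theorem 2]{GV} and also underlie \cite{X}: truncated automorphisms are open among truncated endomorphisms, and their identity component is unipotent. We apply these ideas directly to a ring of matrices, so the theory of $F$-truncations and their group schemes is not needed. Neither are the tools of \cite[\S\S2--3]{N}: admissible subsets, Viehmann's classification of truncations of level one, the Bruhat decomposition and Moy--Prasad filtrations.

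\section{Slopes and the level module}

\subsection{}\label{facts}
We use three classical facts.

\begin{enumerate}
\item[(a)] (Dieudonn\'e--Manin; see \cite[Ch.~II]{Ma} and \cite[Appendix B]{Lau}.) An isocrystal with a single slope $a/b$, where $b\ge1$, has a basis on which the $b$-th power of Frobenius acts by $\e^a$. Since $\Hom(V^\lambda,V^\mu)$ has slope $\mu-\lambda$, the space $V_0$ has a basis fixed by $\tphi$, and $\tphi^{\pm i}\to0$ uniformly on each lattice of $V_\pm$ as $i\to+\infty$. In particular $O_+$, $O_0$, $O_-$ are lattices in $V_+$, $V_0$, $V_-$.

\item[(b)] The map $\s-1\colon R\to R$ is onto, and every $\s$-linear bijection of a free $R$-module of finite rank fixes a basis. Modulo $\e$, the first assertion is clear and the second is Lang's theorem \cite[\S16]{B}. Both lift to $R$ by successive approximation.

\item[(c)] (Kostant--Rosenlicht; see \cite[Proposition 4.10]{B}.) The orbits of a unipotent algebraic group acting on an affine variety are closed. This is needed only for $n_M\le\ell_M$.
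\end{enumerate}

The next lemma is a version of \cite[Lemma 2.4]{Va} for finite pieces of orbits.

\begin{lemma}\label{orbit}
There is an integer $m\ge1$ with the following property: if $y,\tphi(y),\dots,\tphi^m(y)$ all lie in $H$, then they all lie in $O$.
\end{lemma}

\begin{proof}
Let $H_\pm$ be the projection of $H$ to $V_\pm$. Choose $s\ge1$ so large that $\tphi^{\pm i}(H_\pm)\subset H$ for all $i\ge s$, and that
\[
O_0=\{x\in V_0;\ \tphi^i(x)\in H\text{ for }|i|\le s\}.
\]
The first condition can be met by (a). So can the second, because the modules on the right decrease with $s$, their intersection is $O_0$, and $(H\cap V_0)/O_0$ has finite length.

Take $m=4s$. Since $y_+\in H_+$ and $\tphi^{4s}(y_-)\in H_-$, we have
\[
\tphi^i(y_+)\in H\ \text{ for } i\ge s,\qquad \tphi^i(y_-)\in H\ \text{ for } i\le3s.
\]
Subtracting these from $\tphi^i(y)$ gives $\tphi^i(y_0)\in H$ for $s\le i\le3s$. Hence $\tphi^{2s}(y_0)\in O_0$, and so $\tphi^i(y_0)\in O_0$ for all $i$. Subtracting again gives $\tphi^i(y_+)\in H$ for $0\le i\le s$ and $\tphi^i(y_-)\in H$ for $3s\le i\le4s$. Thus $y_+\in O_+$ and $\tphi^{m}(y_-)\in O_-$. As $O_\pm$ is stable under $\tphi^{\pm1}$, the lemma follows.
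\end{proof}

\subsection{}
We now settle the case where one of the invariants vanishes. The implication from (i) to (ii) below is \cite[Lemma 2.3]{Va}, whose proof also changes the slopes by permuting basis vectors.

\begin{lemma}\label{zero}
The following are equivalent: \textup{(i)} $n_M=0$; \textup{(ii)} $\phi(M)=\e^aM$ for some $a\in\ZZ$; \textup{(iii)} $\ell_M=0$.
\end{lemma}

\begin{proof}
Assume (ii). By (b), for each $h\in K$ the map $\e^{-a}h\phi$ fixes a basis of $M$, which gives (i). Also $\tphi(H)=H$, so $V_\pm=0$ and $O=O_0=H$, which gives (iii).

Assume (i). By the elementary divisor theorem there are bases $(e_i)$ and $(f_i)$ of $M$ with $\phi(e_i)=\e^{a_i}f_i$. So for each permutation $w$ there is $h\in K$ with $h\phi(e_i)=\e^{a_i}e_{w(i)}$. For $w=1$ the slopes of $h\phi$ are the $a_i$, while for an $r$-cycle $w$ there is only one slope. Hence all the $a_i$ are equal, and (ii) holds.

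Assume (iii). Then $H=O$, and every element of $O_+\oplus O_-$ is nilpotent modulo $\e$. Suppose that the direct summand $O_+$ of $H$ is nonzero, and pick $x\in O_+\setminus\e H$. The trace form on $H$ is perfect and $x$ is orthogonal to $O_+\oplus O_0$, so $\tr(xy)=1$ for some $y\in O_-$. Both $x$ and $y$ are nilpotent. Writing $c_2$ for the coefficient of $T^{r-2}$ in the characteristic polynomial, we get
\[
c_2(x+y)=c_2(x)+c_2(y)+\tr(x)\tr(y)-\tr(xy)=-1.
\]
This is impossible, as $x+y$ is nilpotent modulo $\e$. So $V_+=0$, whence $V_-=0$ and $H=O_0$. Then $\End(\phi(M))=\tphi(H)=\End(M)$, which gives (ii).
\end{proof}

\section{Proof of Lemma \ref{first}}

\subsection{}
Choose $c\ge0$ with $\e^c\tphi(H)\subset H$, and put
\[
\bar H=H/\e^{n+c+1}H,\qquad Z=\e^{n+c}\bar H.
\]
Fix a basis of $M$, and take as coordinates the power series coefficients, or the Witt components, of the matrix entries. Then $\bar H$ is an affine space over $\kk$, on which the ring operations and $\s$ are morphisms, and $Z$ is a coordinate subspace. All varieties below are given their reduced structure.

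The map $\e^c\delta$ induces an endomorphism $d$ of the algebraic group $(\bar H,+)$. Consider the closed subgroups
\[
A=d^{-1}(Z),\qquad B=\ker d.
\]
The class of $x\in H$ lies in $A$, respectively $B$, exactly when $\tphi(x)\equiv x$ modulo $\e^nH$, respectively $\e^{n+1}H$. Since $\tphi$ is a ring automorphism and $n\ge1$, these congruences are preserved by products, and by inverses of elements of $K$. So $A$ and $B$ are subrings, with unit groups $A^\times=A\cap\bar H^\times$ and $B^\times=B\cap\bar H^\times$. These are nonempty open subsets of the algebraic groups $A$ and $B$, and therefore have the same dimensions as $A$ and $B$.

We compare $d\colon A\to Z$ with the morphism
\[
\theta\colon A^\times\to Z,\qquad \theta(g)=g^{-1}d(g).
\]
We have $\delta(xy)=\delta(x)y+x\delta(y)+\delta(x)\delta(y)$ and $2n\ge n+1$. Hence $d(xy)=d(x)y+xd(y)$ for $x,y\in A$, and so
\begin{equation}\label{cocycle}
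\theta(fg)=g^{-1}\theta(f)g+\theta(g)\qquad(f,g\in A^\times).
\end{equation}
Thus the nonempty fibres of $\theta$ are the cosets $B^\times g$, while those of $d$ are the cosets of $B$. It follows that
\begin{equation}\label{dim}
\dim\theta(A^\times)=\dim A-\dim B=\dim d(A).
\end{equation}

\subsection{}
Suppose that $K_n\subset\{g^{-1}\tphi(g);\ g\in K\}$. For each $u\in\e^nH$ there is then $g\in K$ with $\delta(g)=gu$. The class of $g$ lies in $A^\times$, and $\theta$ sends it to the class of $\e^cu$. So $\theta$ is onto. By \eqref{dim}, the closed subgroup $d(A)$ of the connected group $Z$ has full dimension, and hence equals $Z$. In other words,
\[
\e^nH\subset\delta(H)+\e^{n+1}H.
\]
Given $u_0\in\e^nH$, we can therefore write successively $u_i=\delta(x_i)+\e u_{i+1}$ with $x_i\in H$ and $u_{i+1}\in\e^nH$. Then $u_0=\delta(\sum_i\e^ix_i)\in\delta(H)$.

\subsection{}\label{converse}
Conversely, suppose that $\e^nH\subset\delta(H)$. Then $d(A)=Z$, so $\dim A-\dim B=\dim Z$.

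Let $U$ be the identity component of $A^\times$. The characteristic polynomial of $\tphi(g)$ is obtained from that of $g$ by applying $\s$. So for $g\in A^\times$, the characteristic polynomial of $g$ modulo $\e$ has coefficients in $\FF_q$. It takes finitely many values, and hence equals $(T-1)^r$ on $U$. Thus $g-1$ is nilpotent for $g\in U$. Since $p$ is nilpotent in $\bar H$, every element of $U$ has $p$-power order, and $U$ is unipotent.

By \eqref{cocycle}, the formula $z\cdot g=g^{-1}zg+\theta(g)$ defines a right action of $U$ on $Z$. The stabilizer of $0$ lies in $B^\times$, so the orbit $\theta(U)$ of $0$ has dimension at least $\dim A-\dim B=\dim Z$. It is closed by \S\ref{facts}(c). Hence $\theta(U)=Z$.

Now let $h\in K_n$. As $\theta$ is onto, there is $g\in K$ with $g^{-1}\tphi(g)\equiv h$ modulo $\e^{n+1}H$. Then $\tphi(g)\in K$, and
\[
h=g^{-1}(1+v)\tphi(g)\quad\text{for some }v\in\e^{n+1}H.
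\]
Put $x_0=1$. Given $x_i\in\e^iH$, we have $x_iv\in\e^{n+i+1}H\subset\delta(\e^{i+1}H)$, so we can choose $x_{i+1}\in\e^{i+1}H$ with $\delta(x_{i+1})=x_iv$. The sum $f=\sum_ix_i$ lies in $K_1$ and satisfies $\delta(f)=fv$, that is, $1+v=f^{-1}\tphi(f)$. Therefore $h=(fg)^{-1}\tphi(fg)$. \qed

\section{Proof of Lemma \ref{second}}

Since $\delta(H)$ is an additive group, the set
\[
S=\{x\in H;\ Rx\subset\delta(H)\}
\]
is the largest $R$-submodule of $H$ contained in $\delta(H)$. We show that $S=O$.

\subsection{}\label{easy}
The inclusion $O\subset S$ is standard; compare \cite[Lemma 8.6]{LNV}. For $x\in O$ we have
\[
x_+=\delta\Bigl(-\sum_{i\ge0}\tphi^i(x_+)\Bigr),\qquad
x_-=\delta\Bigl(\sum_{i\ge1}\tphi^{-i}(x_-)\Bigr),
\]
and both series converge in $H$. By \S\ref{facts}(b), the module $O_0$ has a basis fixed by $\tphi$. In this basis $\delta$ acts on each coordinate as the surjection $\s-1$, so $x_0\in\delta(O_0)$. Hence $O\subset\delta(H)$, and so $O\subset S$.

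\subsection{}
Let $x\in S$, and write $x=\delta(z)$ with $z\in H$. For every $a\in R$ the product rule gives
\[
(\s(a)-a)\,z=\delta(az)-\s(a)\,x\in\delta(H).
\]
As $\s-1$ maps $R$ onto $R$, this says that $z\in S$. Thus every element of $S$ is the image under $\delta$ of an element of $S$.

Apply this $m$ times, with $m$ as in Lemma \ref{orbit}. We obtain $y$ such that $x=\delta^m(y)$ and $y,\delta(y),\dots,\delta^m(y)$ all lie in $H$. Then $\tphi^i(y)=(1+\delta)^i(y)\in H$ for $0\le i\le m$. By Lemma \ref{orbit} these elements lie in $O$, and therefore so does $x=(\tphi-1)^m(y)$. Hence $S\subset O$. \qed

\begin{thebibliography}{LNV}

\bibitem[B]{B} A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Graduate Texts in Mathematics 126, Springer, 1991.

\bibitem[GV]{GV} O.~Gabber and A.~Vasiu, \emph{Dimensions of group schemes of automorphisms of truncated Barsotti--Tate groups}, Int. Math. Res. Not. (2013), no.~18, 4285--4333.

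\bibitem[LNV]{LNV} E.~Lau, M.-H.~Nicole and A.~Vasiu, \emph{Stratifications of Newton polygon strata and Traverso's conjectures for $p$-divisible groups}, Ann. of Math. \textbf{178} (2013), 789--834.

\bibitem[L]{Lau} G.~Laumon, \emph{Cohomology of Drinfeld modular varieties, Part I}, Cambridge Studies in Advanced Mathematics 41, Cambridge University Press, 1996.

\bibitem[Ma]{Ma} Yu.~I.~Manin, \emph{The theory of commutative formal groups over fields of finite characteristic}, Russian Math. Surveys \textbf{18} (1963), no.~6, 1--83.

\bibitem[N]{N} S.~Nie, \emph{On isomorphism numbers of ``$F$-crystals''}, arXiv:1403.2095.

\bibitem[Va]{Va} A.~Vasiu, \emph{Reconstructing $p$-divisible groups from their truncations of small level}, Comment. Math. Helv. \textbf{85} (2010), 165--202.

\bibitem[X]{X} X.~Xiao, \emph{Subtle invariants of $F$-crystals}, arXiv:1311.4009.

\end{thebibliography}

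\end{document}
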